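# A short proof of the Schenker–Schulz-Baldes central limit theorem, using matchings of a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenker and Schulz-Baldes proved that, for Hermitian random matrices whose entries may be dependent within small classes, traces of polynomials have Gaussian fluctuations and the Chebyshev polynomials diagonalize their covariance. We give a short, self-contained proof with explicit error bounds. Writing the Chebyshev polynomial as a sum over matchings of a cycle gives an exact expansion of its trace in closed walks, in which every isolated off-diagonal backtrack carries a centered factor. The tree-like terms enumerated in the original proof therefore cancel, and only crude upper bounds are needed.

## 1. The theorem

Let $\sim$ be an equivalence relation on $[n]^2$ with $(p,q)\sim(q,p)$. Let $A=(a(p,q))$ be a random $n\times n$ Hermitian matrix with centered entries and
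$$\mathbb E|a(p,q)|^2=s^2>0\qquad(p\ne q).$$
The families of entries indexed by the different classes are independent. Within a class, the dependence is arbitrary. Put $X=A/\sqrt n$ and
$$\alpha=\text{largest size of a class},\qquad \beta=\#\{(p,q,r):(p,q)\sim(q,r),\ p\ne r\}.$$
These are $\alpha_2(n)$ and $\widehat\alpha_0(n)$ in [SS].

Let $T_m$ be the monic polynomial with $T_m(2s\cos\theta)=2s^m\cos m\theta$, and set
$$Y_m=\operatorname{Tr}T_m(X),\qquad m\ge1.$$
We write $\kappa_j$ for the joint cumulant of order $j$.

A *circle* of length $m$ has $m$ *corners* and $m$ *steps*, both indexed by $\mathbb Z/m$. Step $i$ runs from corner $i$ to corner $i+1$. A *labelling* of several disjoint circles assigns an element of $[n]$ to each corner. Each circle then carries a closed walk, and each step carries a pair $(p,q)$ and an entry $a(p,q)$. The *pattern* of the labelling is the partition of all the steps into *blocks* according to the $\sim$-classes of their pairs.

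For two circles of length $m$ and a permutation $g$ of $\mathbb Z/m$, let $\pi_g$ pair step $i$ of the first circle with step $g(i)$ of the second. For $m\ge3$, let $D_{2m}$ be the dihedral group, consisting of the $2m$ permutations that send neighbours to neighbours. Define
$$V_n(1)=\frac1n\sum_{(p,p)\sim(q,q)}\mathbb E\,a(p,p)a(q,q),$$
$$V_n(2)=\frac1{n^2}\sum_{\substack{(p,q)\sim(p',q')\\ p\ne q,\ p'\ne q'}}\operatorname{Cov}\big(|a(p,q)|^2,|a(p',q')|^2\big),$$
$$V_n(m)=\frac1{n^m}\sum_{g\in D_{2m}}\ \sum_{(p_i),(q_i)}\ \prod_{i}\mathbb E\,a(p_i,p_{i+1})\,a(q_{g(i)},q_{g(i)+1})\qquad(m\ge3).$$
The inner sum runs over the labellings that have pattern $\pi_g$ and no diagonal pair $(p,p)$ on any step.

**Theorem.** *Let $j\ge2$, let $m_1,\dots,m_j\ge1$, and put $k=m_1+\dots+m_j$. Suppose $\mathbb E|a(p,q)|^k\le\mu$ for all $p,q$. There is a constant $C=C(k,s,\mu)$ with the following properties.*

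*(a) If $j\ge3$, then*
$$|\kappa_j(Y_{m_1},\dots,Y_{m_j})|\le C\alpha^k n^{-1/2}.$$

*(b) If $j=2$ and $(m_1,m_2)=(m,l)$, then*
$$|\operatorname{Cov}(Y_m,Y_l)-\delta_{ml}V_n(m)|\le C\alpha^k\big(n^{-1/2}+\beta n^{-2}\big).$$

In [SS], $s$ is fixed, the moments of each order are bounded uniformly in $n,p,q$, and the conditions on $\sim$ are:

- (C1) $\alpha=O(n^\varepsilon)$ for every $\varepsilon>0$;
- (C2) $\beta=O(n^{2-\delta})$ for some $\delta>0$.

Under (C1) and (C2), the bound in (b) is $o(1)$. This is their main result, Theorem 3 in the arXiv numbering. Under (C1) alone, the bound in (a) is $o(1)$. Every monomial is a linear combination of $1,T_1,T_2,\dots$, so multilinearity gives their Theorem 2: all cumulants of order at least three of traces of powers tend to zero. We derive their Theorem 1 in Section 6.

*On the independence assumption.* In [SS] it is worded for entries taken from distinct classes, but it is used for whole classes, as here. This reading is necessary. If $n$ is even and $a(2i,2i)=\xi\,a(2i-1,2i-1)$ with independent uniform signs $\xi,a(1,1),a(3,3),\dots$, then $\operatorname{Tr}X$ has a non-Gaussian limit.

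## 2. Earlier proofs, and what is new

The Chebyshev diagonalization is due to Johansson [J] for Gaussian and other invariant ensembles. For independent entries, see Bai–Yao [BY] and Anderson–Zeitouni [AZ].

The only proof I know at the present generality is the original one. It was adapted to sample covariance matrices in [FLS] and used as a black box in [St]. It first computes the covariance of traces of monomials, in three stages:

1. It reduces to non-crossing partitions of an annulus.
2. It removes neighbouring pairs one at a time, in three inductions (Lemmas 2, 4 and 5 there).
3. Following Kusalik–Mingo–Speicher [KMS], it cuts the partitions into non-crossing half pair partitions. It then shows bijectively that their counts form the inverse of the matrix of Chebyshev coefficients (Section 5 there).

Other methods apply to other models. For off-diagonal entries of constant modulus, Chebyshev polynomials are given by sums over non-backtracking walks, which makes the diagonalization transparent; see Sodin [So] and Kargin [K]. For general entries that identity acquires correction terms [FS, Part III]. Banerjee–Ma [BM] approximate signed cycle counts in random graphs by Chebyshev traces. Koehler–Leung [KL] recover the theorem for i.i.d. entries by resumming the expansion of the characteristic polynomial. Erdős–Lee [EL] treat correlated entries on mesoscopic scales, using local laws.

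**What is new** is the exact expansion of Lemma 1, valid for every matrix, and the cancellation it produces in Lemma 2. They remove stages 2 and 3 entirely, and reduce stage 1 to looking at the first repetition along a circle. The proof uses no non-crossing partitions, no pair-removal induction, no asymptotic enumeration and no matrix inversion. Parts (a) and (b) are proved together, and the error bounds are a by-product.

Some ingredients are borrowed. That $T_m$ is the matching polynomial of a cycle is classical [HL]. The cancellation is in the spirit of the combinatorial proofs of orthogonality in [SV]. Sorting by patterns and counting labels step by step, including the estimates in Steps 1, 2 and 4 below, follow [SS]. All of this is proved here.

From outside we use only the method of moments and the basic properties of cumulants. They are multilinear, they vanish when their arguments split into two nonempty independent groups, and
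$$\kappa_j(Z_1,\dots,Z_j)=\sum_{\rho}(-1)^{|\rho|-1}(|\rho|-1)!\prod_{R\in\rho}\mathbb E\prod_{i\in R}Z_i,\tag{1}$$
where $\rho$ runs over the partitions of $[j]$.

## 3. An exact expansion

A *matching* of a circle is a set $M$ of corners with $M\cap(M+1)=\emptyset$. A corner $i\in M$ *covers* the two steps $i-1$ and $i$, so no step is covered twice. For $m=1$, the only matching is the empty one.

Give a closed walk $w=(p_i)_{i\in\mathbb Z/m}$ the weight
$$W(w)=\sum_{M}\ \prod_{i\in M}\big(-s^2\,\mathbf 1_{p_{i-1}=p_{i+1}}\big)\prod_{\text{uncovered steps } i}a(p_i,p_{i+1}).\tag{2}$$
In words, we multiply the entries along $w$, and sum over all ways of replacing disjoint backtracks $a(p,q)a(q,p)$ by $-s^2$.

**Lemma 1.** *For every matrix $A$,*
$$\operatorname{Tr}T_m(A/\sqrt n)=n^{-m/2}\sum_{w\in[n]^m}W(w).$$

*Proof.* For a scalar $z$,
$$\sum_M(-s^2)^{|M|}z^{m-2|M|}=\operatorname{Tr}\begin{pmatrix}z&-s^2\\1&0\end{pmatrix}^{m}=T_m(z).\tag{3}$$
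For the first equality, expand the trace and let $M$ record the positions at which the index equals 2. For the second, note that at $z=2s\cos\theta$ the matrix has eigenvalues $se^{\pm\mathrm i\theta}$.

Now fix $M$ with $|M|=r$, and sum its term in (2) over $w$. The labels $p_i$ with $i\in M$ do not occur in this term, so they contribute a factor $n^r$. The sum over the other labels is the trace of a product of $m-2r$ copies of $A$ and $r$ copies of $-s^2I$. The result is
$$n^r(-s^2)^r\operatorname{Tr}A^{m-2r}=n^{m/2}(-s^2)^r\operatorname{Tr}(A/\sqrt n)^{m-2r}.$$
Sum over $M$ and apply (3). ∎

By multilinearity,
$$\kappa_j(Y_{m_1},\dots,Y_{m_j})=n^{-k/2}\sum_{w_1,\dots,w_j}\kappa_j\big(W(w_1),\dots,W(w_j)\big),\tag{4}$$
where the sum runs over all labellings of $j$ circles of lengths $m_1,\dots,m_j$. By (1) and Hölder's inequality, every summand is at most $C$ in absolute value. Here and below, $C$ denotes constants depending only on $k,s,\mu$.

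Call a pattern *connected* if its blocks link all the circles together. A *leaf* is a block consisting of exactly two consecutive steps of one circle.

**Lemma 2.** *A summand in (4) vanishes in each of the following cases:*

1. *the pattern is disconnected;*
2. *some block consists of a single step;*
3. *some leaf carries the pairs $(p,q),(q,p)$ with $p\ne q$.*

*Proof.* In case 1 the weights split into two independent groups. So assume that the pattern is connected, and let $w$ be the walk containing the block in case 2 or 3.

We show that $W(w)=\xi W'$, where $\xi$ is a centered function of the entries on this block and $W'$ involves only the other steps. Then $\xi$ is independent of $W'$ and the other weights jointly, so every term of (1) vanishes.

A matching contributes to (2) only if each of its corners joins two mutually reverse steps. Such steps lie in the same block. In case 2, the single step is therefore never covered, and we take $\xi$ to be its entry.

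In case 3, let $i$ be the middle corner of the leaf. By connectedness the circle has length at least three. The corners $i\pm1$ join the leaf to other blocks, so they belong to no contributing matching. The contributing matchings therefore come in pairs $M$, $M\cup\{i\}$, and
$$\xi=|a(p,q)|^2-s^2$$
factors out. ∎

From now on, all patterns are connected and all blocks have at least two steps. The number of patterns is bounded in terms of $k$, so we may treat them one at a time.

## 4. A counting bound

Fix a pattern with $b$ blocks. Its *excess* is
$$x=\sum_{B}(|B|-2)=k-2b\ge0.$$

Choose a starting corner and list the $k$ steps in some order. At each stage, call a corner *known* if it is the starting corner or an end of an earlier step. The list is an *exploration* if every step has a known end or lies in the block of an earlier step. A step is *closing* if it is the first of its block and both its ends are already known.

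**Lemma 3.** *If a pattern has an exploration with $c$ closing steps, then it has at most*
$$\alpha^k n^{1+b-c}=\alpha^k\,n^{k/2}\,n^{1-c-x/2}$$
*labellings.*

*Proof.* There are $n$ labels for the starting corner. The first step of a block has at most $n$ possible pairs, and only one if it is closing. Every other step has at most $\alpha$ possible pairs. ∎

Call a pattern *negligible* if it contributes at most $C\alpha^kn^{-1/2}$ to (4) in absolute value. By Lemma 3,
$$2c+x\ge3\quad\Longrightarrow\quad\text{the pattern is negligible.}\tag{5}$$

By connectedness, we can explore one circle at a time. We begin with any circle, and enter each further circle through a step whose block has already appeared. On each circle the explored arc can be extended at either end, so any step not yet listed can be left until last.

Call a step *lone* if its block contains no other step of the same circle. Leaving such a step until last on its circle gives:

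> $(*)$ A lone step whose block does not meet the earlier circles can be made closing.

## 5. Proof of the theorem

**Step 1: block sizes.** *A pattern is negligible unless $j=2$ and it has one of the following types:*

- **(P)** *all blocks are pairs;*
- **(Q)** *one block has two steps on each circle, and all other blocks are pairs within a circle.*

Suppose first that there is no lone step. A block $B$ meeting $d_B$ circles then has $|B|\ge2d_B$. Connectedness gives $\sum_B(d_B-1)\ge j-1$, so $x\ge2(j-1)$. By (5), only $j=2$, $x=2$ remains, and this is type (Q).

Suppose next that there is a lone step. Starting on its circle, $(*)$ gives $c\ge1$. By (5), only $x=0$ remains, so all blocks are pairs. If $j\ge3$, choose a pair joining two circles and start on a third circle. The starting circle has a lone step by connectedness, and the chosen pair supplies another on whichever of its two circles is entered first. By $(*)$ both can be made closing, so the pattern is negligible. This leaves type (P).

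**This proves (a).** For the rest of the proof, $j=2$ and the pattern has type (P) or (Q). In type (P), $x=0$ and each circle has a lone step. In type (Q), $x=2$.

**Step 2: leaves.** *A pattern with a leaf contributes at most $C\alpha^k(\beta+n)/n^2$.*

Let the leaf carry $(p,q),(q,r)$. By Lemma 2, we need only count labellings with $p\ne r$ or $p=q=r$. There are at most $\beta+n$ such triples.

Begin the exploration with the two steps of the leaf. In type (P), leave a lone step until last on this circle. In both types we then have $c+x/2\ge1$. The proof of Lemma 3 allowed $\alpha n^2$ choices for $(p,q,r)$. Replacing this factor by $\beta+n$ gives the claim.

**Step 3: repetitions.** *A pattern without leaves is negligible if some circle of length $h\ge3$ contains two steps of one block.*

Take a block $B$ meeting both circles. It has at most two steps on the circle in question. We can therefore number the steps of that circle consecutively as $e_1,\dots,e_h$, with $e_h\in B$ and $e_{h-1}\notin B$. No two successive terms of this list share a block: $B$ cannot contain them, and any other block containing them would be a leaf.

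Let $e_{r+1}$ be the first term whose block has appeared earlier in the list. It shares a block with one of $e_1,\dots,e_{r-1}$, and not with $e_r$. Begin the exploration with
$$e_1,\dots,e_{r-1},\ e_{r+1},\ e_r,\ e_{r+2},\dots,e_h.$$
Then $e_r$ is closing. In type (P), $e_h$ is lone, so $r+1<h$ and $e_h$ is also closing. In both types $2c+x\ge4$, and (5) applies.

Few patterns now remain. In type (Q), both circles contain a repetition, so $m=l=2$ and there is a single block. In type (P), a repetition on a circle of length two would be a leaf, so there is no repetition at all. Hence $m=l$ and the pattern is some $\pi_g$. For $m=2$ these patterns have no labellings, because $(p,q)\sim(q,p)$. In particular, (b) is proved when $m\ne l$.

**Step 4: cyclic order.** *If $m\ge3$ and $g\notin D_{2m}$, then $\pi_g$ is negligible.*

Choose $i$ such that $g(i-1)$ and $g(i)$ are not neighbours. Label all corners of the first circle except corner $i$, in at most $n^{m-1}$ ways. This fixes the pairs on all its steps except $i-1$ and $i$. Choose the pairs on their $m-2$ partners, in at most $\alpha^{m-2}$ ways.

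The two omitted steps of the second circle share no corner, so that circle is now completely labelled. There are at most $\alpha$ choices for the pair on step $i$ of the first circle. Thus $\pi_g$ has at most $(\alpha n)^{m-1}$ labellings, while $n^{k/2}=n^m$.

**Step 5: the remaining terms.** We read these off from (2).

- For $m=1$, we have $W(p)=a(p,p)$, and the remaining terms of (4) give exactly $V_n(1)$.
- For $m=2$, we have $W(p,q)=|a(p,q)|^2-2s^2$. The remaining summands are $\operatorname{Cov}(|a(p,q)|^2,|a(p',q')|^2)$ with $(p,q)\sim(p',q')$.
- For $m\ge3$ and pattern $\pi_g$, neither walk backtracks. Each weight is then a product of $m$ independent centered entries. The covariance of the two weights factors over the blocks as $\prod_i\mathbb E\,a(p_i,p_{i+1})a(q_{g(i)},q_{g(i)+1})$.

For $m\ge2$ these terms give $V_n(m)$, except that labellings with a diagonal pair are still included. There are at most $2m\,n^{m-1}\alpha^m$ of those: choose the diagonal step, then the walk containing it, then the pairs on the other circle. They contribute at most $C\alpha^m/n$. **This proves (b).** ∎

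## 6. The generalized Wigner ensemble

Fix $T\ge1$. Let $\phi=\phi_n:[n]\to[n]$ satisfy $\phi^T=\mathrm{id}$, and suppose that $\phi^t$ has $o(n)$ fixed points for $0<t<T$. Let $A$ be real, with
$$a(p,q)=a(q,p)=a(\phi p,\phi q),$$
and with entries otherwise independent. As before, the entries are centered and their moments of each order are uniformly bounded. Suppose that the diagonal entries have variance $v$, and that the off-diagonal entries have variance $s^2$ and fourth moment $\nu$.

**Corollary** ([SS, Theorem 1]). *The variables $Y_m-\mathbb EY_m$, $m\ge1$, converge jointly in distribution to independent centered Gaussians, with variances*
$$Tv\quad(m=1),\qquad 2T(\nu-s^4)\quad(m=2),\qquad 2mT\,s^{2m}\quad(m\ge3).$$

*Proof.* Here $\alpha\le2T$. A triple counted by $\beta$ satisfies either $(q,r)=(\phi^tp,\phi^tq)$ for some $t$, or $(q,r)=(\phi^tq,\phi^tp)$ with $0<t<T$. These cases allow $O(n)$ and $o(n^2)$ triples, respectively. Both error bounds in the theorem therefore tend to zero. By the method of moments, it remains to find $\lim V_n(m)$.

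Call $(p_1,\dots,p_m)$ *generic* if its entries lie in distinct $\phi$-orbits, each of size $T$. All but $o(n^m)$ tuples are generic. In the sum defining $V_n(m)$, each first walk has a bounded number of partners, so we may restrict to generic first walks.

For $m=1$, a generic walk has $T$ partners, each contributing $v$. For $m=2$, it has $2T$ partners, each contributing $\nu-s^4$.

For $m\ge3$, fix $g\in D_{2m}$, and rotate or reflect the second circle so that $g=\mathrm{id}$. A partner $(q_i)$ must satisfy
$$\{q_i,q_{i+1}\}=\{\phi^{t_i}p_i,\phi^{t_i}p_{i+1}\}$$
for some $t_i\in\mathbb Z/T$. The orbits of $p_{i-1},p_i,p_{i+1}$ are distinct, so $q_i=\phi^{t_{i-1}}p_i=\phi^{t_i}p_i$. Hence all the $t_i$ are equal. Conversely, each common value gives a partner. There are thus exactly $T$ partners for each of the $2m$ choices of $g$, and each contributes $s^{2m}$. ∎
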